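\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}

\title[Logarithmic Forms on the Moduli Space of Endomorphisms]{Logarithmic Forms on the Moduli Space of Endomorphisms of Projective Space}
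\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary: 37P45; Secondary: 14L24, 14G05, 14C30}

\begin{document}

\begin{abstract}
Let $M_d^N$ be the moduli space of endomorphisms of $\pp^N$ of degree $d\geq 2$. We prove that, once $N$ is large in terms of $d$, the quotient of $M_d^N$ obtained by changing coordinates independently on the source and the target is of log general type.

We draw two conclusions: (1) the height of a family over a curve that contains a very general map is bounded, in this quotient, by the genus and the number of bad fibers; (2) under the Lang--Vojta conjecture, the maps over a number field with good reduction outside a fixed finite set of places are never Zariski dense in $M_d^N$.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism of $\pp^N$ of degree $d$ is given by $N+1$ forms of degree $d$ whose resultant is nonzero, and it has good reduction wherever the forms can be chosen integral with unit resultant. Maps with prescribed good reduction are therefore integral points on a moduli space. The distribution of integral points is expected to be governed by logarithmic differential forms. In this paper we show that, in high dimension, the moduli space carries a great many such forms.

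\subsection{The Moduli Space $M_d^N$}

Fix $d\geq2$. Write $\End_d^N$ for the variety of endomorphisms of degree $d$, and $M_d^N$ for its quotient by the conjugation action of $\PGL_{N+1}$ (see \cite{SilvermanSpace}, \cite{PST}, \cite{Levy}). For $N=1$ its geometry is fairly well understood. The space $M_2^1$ is the affine plane \cite{Milnor}, \cite{SilvermanSpace}; West \cite{West} found equations for $M_3^1$, and reconstructed a cubic map from its invariants; and every $M_d^1$ is rational \cite{Levy}.

Composing a given map with unipotent linear maps produces affine lines in $M_d^N$, so the moduli space is never of log general type. To remove these lines one passes to the two-sided quotient
\[
M_d^N\longrightarrow Y_d^N=\End_d^N\git(\PGL_{N+1}\times\PGL_{N+1}).
\]
Our main result (Theorem \ref{main}) is that \emph{for every $d\geq2$ and all $N\geq N_0(d)$, the variety $Y_d^N$ is of log general type}. Thus the evident affine lines account for the whole failure of $M_d^N$ to be of log general type.

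\subsection{Good Reduction and Integral Points}

Let $K$ be a number field and $S$ a finite set of places. Monic polynomials show that infinitely many maps over $K$ have good reduction outside $S$. Petsche and Stout \cite{PetscheStout} asked, for $N=1$, whether such maps are Zariski dense in the moduli space, and proved that they are when $d=2$. Silverman \cite{SilvermanShaf} showed that their closure in $M_d^1$ has dimension at least $d$ for suitable $K$ and $S$. Finiteness theorems have been obtained by requiring good reduction of further data, such as critical points or marked points (\cite{SzpiroTucker}, \cite{SzpiroWest}, \cite{SilvermanShaf}, and \cite{JKLM} for $\pp^N$). Two-sided equivalence already appears in \cite{SzpiroTucker}.

Granting the Lang--Vojta conjecture, Theorem \ref{main} shows that the density question has a negative answer in high dimension, with no further data at all (Corollary \ref{arith}). Over complex function fields it gives an unconditional inequality of Szpiro type (Corollary \ref{geom}). For smooth hypersurfaces, results of this kind come from period maps \cite{JL}, \cite{LV}. We know of no period map for endomorphisms, and our method is different.

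\subsubsection{The expected range}

Endomorphisms up to post-composition form the complement of the resultant divisor in a Grassmannian. The sum of this divisor and the canonical class has degree $d^N-\binom{N+d}{d}$, which is negative for $N=1$ and positive for large $N$. Positivity alone proves nothing, since the divisor is very singular; indeed its complement is covered by affine lines. We expect $Y_d^N$ to be of log general type whenever this degree is positive, but we prove it only for $N\geq N_0(d)$, and we do not estimate $N_0(d)$.

\subsubsection{Bounded chambers}

We obtain logarithmic forms from real geometry. A compact real region bounded by the resultant is a relative cycle, and mixed Hodge theory converts it to a logarithmic form (section \ref{chambers}). This is the mechanism used by Brown and Dupont \cite{BrownDupont} to define the canonical forms of positive geometries. The main work is to find such regions. In section \ref{blocks} we produce small systems of equations that are rigid in a suitable sense. In section \ref{construction} we assemble many copies into a degenerate map having both many base points and many points that miss being base points by an extremely small amount. The former give a hyperplane arrangement in the boundary of $Y_d^N$, and the latter close off all of its chambers. The theorem is deduced in section \ref{kodaira}.

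\section{Quotients and Logarithmic Forms}\label{chambers}

In this section we compactify $Y_d^N$ and recall the Hodge theory that we need. We work over $\cc$.

\subsection{The two-sided quotient}

Let $V$ be the space of forms of degree $d$ in $x_0,\dots,x_N$. Put
\[
X=\Gr(N+1,V)\git\PGL_{N+1},\qquad D=\{\Res=0\}\subset X,\qquad n=\dim X.
\]
Then $Y=Y_d^N$ is the affine variety $X-D$. As a quotient of a smooth affine variety by a reductive group, it has rational singularities \cite{Boutot}.

Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over the smooth locus $Y_{sm}$. Let $\overline Y$ be a smooth compactification of $\widetilde Y$ with normal crossings boundary $\partial$. A \emph{logarithmic form} on $Y$ is a section of $K_{\overline Y}+\partial$, and $Y$ is of \emph{log general type} if this divisor is big.

\subsection{A stability criterion}

The \emph{rank} of a form is the dimension of the span of its first partial derivatives; that is, the least number of linear forms in which it can be written. For stability of linear systems in general see \cite{HZ}. We need only the following.

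\begin{lem}\label{HM}
Let $N\geq2$, and let $W_1\subset V$ be spanned by $N$ forms with exactly $d^N$ common zeros in $\pp^N$.
\begin{enumerate}
\item The space $W_1$ is stable.
\item Let $W\supset W_1$ have dimension $N+1$, and suppose that its nonzero members have rank greater than $2$. Then $W$ is semistable. It is stable unless, for some $1\leq s\leq N$, it contains $s$ independent forms that can be written in the same $s$ linear forms.
\end{enumerate}
\end{lem}

\begin{proof}
Take any coordinates and weights $w_0\geq\dots\geq w_N$, not all zero, with sum zero. The weight of a form is the largest weight of its monomials. This filters any space of forms; let $\mu$ denote the sum of the jumps. By the Hilbert--Mumford criterion we must show that $\mu>0$ for stability and $\mu\geq0$ for semistability.

Let $\Pi_i=\{x_{i+1}=\dots=x_N=0\}$, and let $j$ be least such that $\Pi_j$ contains a zero of $W_1$. After a change of coordinates preserving the filtration, this zero is the $j$-th coordinate point. For $i<j$, the restriction of $W_1$ to $\Pi_i$ has no zero, so at least $i+1$ jumps are $\geq dw_i$. For $i>j$, the differentials of $W_1$ at our zero span the cotangent space of $\Pi_i$, so at least $i$ jumps are $\geq(d-1)w_j+w_i$. Summing,
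\begin{equation}\label{mu}
\mu(W_1)\geq-dw_j+(d-1)\sum_{i>j}(w_j-w_i)\geq-(d-1)w_N-w_{N-1}>0 .
\end{equation}

Now $\mu(W)-\mu(W_1)$ is the least weight of a form $f\in W-W_1$. Since $f$ is not divisible by $x_N^{d-1}$, this weight is at least $(d-2)w_N+2w_{N-1}$. Hence $\mu(W)\geq w_{N-1}-w_N\geq0$.

Suppose that $\mu(W)=0$, and let $s$ be the multiplicity of the weight $w_N$. Then $\mu(W_1)=-dw_N$, and $f$ involves only the last $s$ variables, so $s\geq3$. As $(d-1)s>d$, the first inequality of (\ref{mu}) forces $w_j=w_N$ and is an equality. The jumps of $W_1$ are then the $dw_i$ with $i\neq j$. So $W_1$ contains $s-1$ independent forms in the last $s$ variables.
\end{proof}

\subsection{Residues}

Call $x\in D$ an \emph{arrangement point} if $X$ is smooth at $x$ and $D$ is, analytically near $x$, a union of smooth hypersurfaces. Let $E_x\cong\pp^{n-1}$ be the exceptional divisor of the blow-up at $x$, and let $Z_x\subset E_x$ be the complement of the tangent hyperplanes of these hypersurfaces.

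\begin{prop}\label{hodge}
Given finitely many arrangement points and a class $\xi\in H^n(Y_{sm},\cc)$, there is a logarithmic form on $Y$ whose residue along each $E_x$ is the unique logarithmic form on $Z_x$ representing the residue of $\xi$ in $H^{n-1}(Z_x,\cc)$.
\end{prop}

\begin{proof}
The residue map $H^n(Y_{sm})\to\bigoplus_xH^{n-1}(Z_x)(-1)$ is a morphism of mixed Hodge structures, hence strict for the Hodge filtration. On a smooth variety of dimension $m$, the space $F^mH^m$ is identified with the logarithmic $m$-forms \cite{Deligne}. The cohomology of a hyperplane complement is spanned by logarithmic forms \cite{Brieskorn}, so the target equals its own $F^n$. Therefore some logarithmic $n$-form on $Y_{sm}$ has the same residues as $\xi$. It is regular on $\widetilde Y$ because $Y$ has rational singularities.
\end{proof}

\section{Rigid Blocks}\label{blocks}

In this section we study the small systems from which our boundary points will be built.

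\subsection{General blocks}\label{general}

Let $\cP_j$ be the space of polynomials of degree at most $j$ in $x_1,\dots,x_r$. We identify $\cP_d$ with the forms of degree $d$ in $x_0,\dots,x_r$, so that $\partial_0f=d\cdot f-\sum_{i\geq1}x_i\partial_if$, and we write $\bar f$ for the restriction to $x_0=0$.

\begin{de}
A \emph{block} of size $r$ is a tuple $(\varphi;P_1,\dots,P_r)$ in $\cP_d$ such that the set $\Omega\subset\cc^r$ of common zeros of $P=(P_i)$ has exactly $d^r$ elements. Its \emph{multipliers} $\lambda=(\lambda_i)$ are the functions on $\Omega$ defined by $\nabla\varphi=\sum\lambda_i\nabla P_i$.
\end{de}

Under a deformation $(\varphi+tg_0;P+tg)$, the values of $\varphi$ on $\Omega$ change at the rate $g_0-\lambda\cdot g$.

Let $\cA$ be the algebra of functions on $\Omega$, filtered by the images $\cA_j$ of the $\cP_j$. Its associated graded algebra is $\cc[x]/(\bar P)$. In particular $\dim\cA_j$ is the same for all blocks, and the kernel of $\cP_d\to\cA$ is the span $\langle P\rangle$. For $r$ large, a general block has the following properties.
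\begin{itemize}
\item[(a)] Each nonzero combination of $\bar\varphi,\bar P_1,\dots,\bar P_r$ has rank greater than $(r+3)/2$. No nonzero combination of $\partial_0,\dots,\partial_r$ annihilates a hyperplane of $\langle P\rangle$. The tuples $\partial_0P,\dots,\partial_rP$ are independent modulo $x_0$.
\item[(b)] The only linear vector fields on $\cc^r$ that preserve $\langle\bar P\rangle$ are the multiples of the Euler field.
\item[(c)] The only affine transformation that preserves $\langle P\rangle$ is the identity.
\item[(d)] Multiplication by each $x_k^{d-1}$ is injective on $\cc[x]/(\bar P)$ in degrees $\leq d$.
\item[(e)] The last multiplier $\lambda_r$ is not in $\cA_{2d}$.
\end{itemize}
Property (a) is a count of dimensions. For (b), only diagonal fields preserve $\langle x_1^d,\dots,x_r^d\rangle$, and only multiples of the Euler field fix a general normal vector to its orbit. For (c), the stabilizer of $\langle P\rangle$ in $\PGL_{r+1}$ is finite by Lemma \ref{HM}, and the hyperplane at infinity is general. Property (d) follows from the hard Lefschetz theorem for $(\pp^{d-1})^r$, whose cohomology ring is $\cc[x]/(x_i^d)$. For (e), take $\varphi=x_1$ and $P_i=x_i^d-1-\eps x_{i+1}$, where $x_{r+1}=0$. Then $\eps^{1-r}\lambda_r$ tends to $d^{-r}x_1\cdots x_r\notin\cA_{2d}$ as $\eps\to0$.

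From (a) and (b) we obtain:

\begin{lem}\label{low}
For a general block, suppose that $g\equiv\xi P$ modulo $\langle P\rangle$, where $\xi$ is an affine vector field. If $\deg g\leq d-1$, then $g\in\langle\partial_0P,\dots,\partial_rP\rangle$. If $\deg g\leq d-2$, then $g=0$. \qed
\end{lem}

Note that $\lambda\cdot\partial_iP=\partial_i\varphi$ for $i\geq1$, whereas $\lambda\cdot\partial_0P=\partial_0\varphi-d\cdot\varphi$.

\subsection{Sums of blocks}\label{sums}

Take general blocks $(\varphi_b;P_b)$ in disjoint sets of variables $x_b$, and nonzero weights $\tau_b$. Then $\sum\tau_b\varphi_b$, together with all of the $P_b$, is again a block. Its zero set is $\prod\Omega_b$, its algebra is the tensor product of the algebras of the summands, and its multipliers are the $\tau_b\lambda_b$.

For each $b$ choose a complement $\cN_b$ to $\langle P_b\rangle$ in $\cP_d$, with a basis consisting of the monomials of degree less than $d$, of $\varphi_b$, and of further polynomials of degree $d$. A \emph{standard product} is a product, of total degree at most $d$, of one basis element from each block. It \emph{involves} $b$ if its factor from $b$ is not $1$. Combinations of standard products will be called \emph{reduced}. They form a complement to the span of all the $P_b$.

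\subsection{Rigidity}

\begin{de}
A block is \emph{rigid} if every $g\in\cP_d^r$ with $\lambda\cdot g\in\cA_d$ is congruent, modulo $\langle P\rangle$, to $\xi P$ for an affine vector field $\xi$.
\end{de}

In other words, the values of $\varphi$ on $\Omega$ determine the block to first order. This is a Zariski open condition.

\begin{prop}\label{rigid}
For all large $r$, a general block of size $r$ is rigid.
\end{prop}

\begin{proof}
Fix $s$ so large that (a)--(e) hold in sizes $s$ and $s+1$. Form a block of size $r$ as a sum, with weights $1$, of general blocks of these two sizes. We shall show that a perturbation of it is rigid.

Choose a directed graph on the summands, with no loops and no pair of opposite edges, and label each edge $b\to c$ by a polynomial $q_{bc}$ in $x_b$. The labels are to be of the form $x_k$ or $x_k^d$, and each such polynomial in $x_b$ is to occur on at least $d+1$ edges out of $b$. This is possible when $r$ is large. Put $q_c=\sum_{b\to c}q_{bc}$, and subtract $\eps q_c$ from the last equation of the summand $c$.

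Suppose that the result is not rigid for any small $\eps$. Then the equation $g_0=\lambda\cdot g$ has a holomorphic family of reduced solutions whose value $(g_0,(g_b))$ at $\eps=0$ does not come from an affine vector field. We are free to subtract solutions that do come from affine fields. Define a vector field $u_b$ along $\prod\Omega_c$, tangent to the $x_b$-directions, by $u_b(P_b)=g_b$.

We differentiate the equation at $\eps=0$. Write $\lambda_c^*$ for the last multiplier of $c$. The zeros move with velocity $\dot x_c=q_cv_c$, where $v_c$ depends only on $x_c$. If $Q_b$ is the Hessian of $\varphi_b-\lambda_b\cdot P_b$ with $\lambda_b$ held fixed, then
\[
\dot\lambda_b\cdot g_b=Q_b(\dot x_b,u_b)+\sum_{b\to c}\lambda_c^*\,u_b(q_{bc}).
\]
Therefore
\begin{equation}\label{derivative}
\sum_{b\to c}\lambda_c^*\,u_b(q_{bc})=\sum_cq_cR_c+\dot g_0-\sum_b\lambda_b\cdot\dot g_b,
\end{equation}
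where $R_c=v_c(\Psi_c)-\lambda_c\cdot v_c(g_c)-Q_c(v_c,u_c)$ and $\Psi_c=g_0-\sum_{b\neq c}\lambda_b\cdot g_b$. As a polynomial in $x_c$, the function $\Psi_c$ lies in $\cN_c$ and agrees on $\Omega_c$ with $\lambda_c\cdot g_c$. So $R_c$ is obtained from $g_c$ by a linear map acting on the $c$-th tensor factor alone.

Write $g_b=\sum_mg_{b,m}(x_b)\,m$, with $m$ running over standard products not involving $b$, and correspondingly $u_b=\sum u_{b,m}m$. Let $e$ be the largest degree of an $m$ that occurs in any $g_b$. We claim that \emph{$u_{b,m}$ is an affine field whenever $\deg m=e$.}

Take an edge $b\to c$ such that $m$ does not involve $c$. Apply to (\ref{derivative}) the tensor product of the following maps: on the factor $b$, the projection modulo $\cA_d$; on the factor $c$, a functional that kills $\cA_{2d}$ and sends $\lambda_c^*$ to $1$; on the remaining factors, the coefficient of $m$, after extending the chosen bases to bases of the algebras. The terms with $\dot g$ vanish, since they have at most one factor outside $\cA_d$. For $c'\neq c$, the term $q_{c'}R_{c'}$ has its factor $c$ in $\cA_{2d}$. For $b'\neq b$, the term $q_{b'c}R_c$ has its factor $b$ in $\cA_d$. So does the coefficient of $m$ in $q_{bc}R_c$, because $e$ is maximal. On the left only the edge $b\to c$ survives, and, again by maximality, it gives $u_{b,m}(q_{bc})$.

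Hence $u_{b,m}(q_{bc})\in\cA_d$. As $m$ involves at most $d$ summands, every label is available. So the $k$-th component of $u_{b,m}$ lies in $\cA_d$, and stays there after multiplication by $x_k^{d-1}$. By (d) it lies in $\cA_1$, which proves the claim.

Since $\deg g_{b,m}\leq d-e$, Lemma \ref{low} shows that $e\leq1$. If $e=1$, then each $g_{b,x_j}$ is a combination of the $\partial_iP_b$. In the equation $g_0=\sum\lambda_c\cdot g_c$, take the coefficient of $x_j$ in the factors other than $b$, and project the factor $b$ modulo $\cA_{d-1}$. Since $\varphi_b\notin\cA_{d-1}$, we find that $\partial_0P_b$ does not occur in $g_{b,x_j}$. Subtracting fields $x_j\partial_i$, we reach $e=0$. Then every $u_b$ is affine by the claim, which is a contradiction.
\end{proof}

\subsection{Real blocks}\label{real}

Fix $r$ such that general blocks of sizes $r$ and $r+1$ are rigid and satisfy (a)--(e). In each of these sizes, the real blocks with $\Omega$ real form a nonempty open set of real coefficients, so we may choose a general one. From now on its function spaces are taken over $\rr$.

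Put $\cQ=\cA_d+\sum\lambda_i\cA_d$. By rigidity, $\dim\cQ$ is locally constant. Choose $\Omega^0\subset\Omega$ such that restriction identifies $\cQ$ with the space of all functions on $\Omega^0$. The values of $\varphi$ on $\Omega^0$ then depend submersively on the block. So, after a small perturbation and a substitution $\varphi\mapsto a\varphi+a'$, we may assume that these values are nonnegative integers, and that for certain points $o,o',o''\in\Omega^0$
\[
\varphi(o)=0,\qquad \varphi(o')=v',\qquad\varphi(o'')=v'',
\]
with $v',v''$ positive, distinct and coprime. We fix these two blocks. By rigidity and Lemma \ref{low},
\begin{equation}\label{indep}
1,\ \varphi,\ \text{the $x_i$ and the $\lambda_i$ are linearly independent in }\cQ.
\end{equation}

\section{Constructing Boundary Points from Blocks}\label{construction}

In this section $N$ is large. We write $A\ll B$ if $|A|\leq N^CB$ for a constant $C$ depending only on $d$ and the two fixed blocks. The norm $\|\cdot\|$ is the Euclidean norm on coefficients. Put
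\[
J=\lfloor N^{1/4}\rfloor,\qquad T=2^J,
\]
so that $T$ exceeds any fixed power of $N$.

\subsection{Weights and switches}

Divide $x_1,\dots,x_N$ into sets $x_b$ of sizes $r$ and $r+1$, with fewer than $r$ of the latter, and place a copy of the corresponding block on each. For each $j=0,\dots,J$, select $2J^2$ ordered pairs of blocks of size $r$, all of the pairs being disjoint. These are the \emph{switches} of level $j$. A switch is \emph{on} at the point $(o',o)$ and \emph{off} at the point $(o,o'')$.

Choose weights $\tau_b\in T^{-1}\zz$, lying between $1$ and a constant and differing pairwise by at least $N^{-2}$, such that
\[
\tau_bv'-\tau_{b'}v''=2^j/T\quad\text{for every switch $(b,b')$ of level $j$.}
\]
They can be chosen one switch at a time, since a solution may be translated by $t(v'',v')$ for any $t\in T^{-1}\zz$, and the earlier weights exclude $O(N)$ intervals of length $O(N^{-2})$. Turning on a switch of level $j$ increases $\sum\tau_b\varphi_b$ by $2^j/T$.

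A \emph{bank} is a set of $J^2$ switches of each level. The \emph{sum} of a position of the bank is the total of $2^j$ over its switches that are on. Let $\sigma$ be a sum attained by the greatest number of positions. Let $p^*$ be the point at which every switch is off and every other block is at $o$. For $\delta\in\{0,1\}$ put
\[
F_0=\sum_b\tau_b\varphi_b-\kappa_\delta,\qquad
\kappa_\delta=\sum_b\tau_b\varphi_b(p^*)+\frac\sigma T+J+\delta,
\]
and let $F_1,\dots,F_N$ be the members of the $P_b$. We denote the resulting tuple of forms by $F$, or by $F^\delta$ when $\delta$ matters. Finally, put
\[
L_i=\Big\{p\in\prod\Omega_b^0\;:\;F_0(p)=i/T\Big\}\qquad(i=0,\pm1).
\]
The points of $L_0$ are base points of $F$, and those of $L_{\pm1}$ are very nearly so.

\subsection{Moves}

A \emph{state} on a set $I$ of blocks is a point of $\prod_{b\in I}\Omega_b^0$. A \emph{move} is a passage between two states on the same set, of one of three kinds:
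\begin{itemize}
\item[(i)] one switch of level $j$ is turned on and another is turned off;
\item[(ii)] one switch of level $j+1$ is turned on and two of level $j$ are turned off;
\item[(iii)] a block $b$ passes from $o$ to $\omega$, and switches not containing $b$, with increments adding up to $\tau_b\varphi_b(\omega)$, are turned off, at most one on each level below $J$.
\end{itemize}
A move concerns $O(J)$ blocks and does not change $F_0$. A \emph{$k$-cube} is a set of $k\leq2d+2$ moves on disjoint sets of blocks. It has $2^k$ vertices, which are states.

\begin{lem}\label{bank}
Given a cube, there are a bank disjoint from it and a state on the remaining blocks such that every vertex $w$, completed by this state and by any position of the bank with sum $\sigma+i$, lies in $L_i$. Let $\langle H\rangle_{w,i}$ be the mean of a function $H$ over these completions. If $H$ depends on at most $d+1$ blocks, then
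\[
\langle H\rangle_{w,1}-\langle H\rangle_{w,-1}\ll\max|H|/T.
\]
Likewise, every state on two blocks extends to a point of $L_0$.
\end{lem}

\begin{proof}
All vertices contribute the same amount to $F_0$, and it differs by $O(1)$ from the contribution of $p^*$. Choose any disjoint bank. We must make up an amount $J+O(1)$ in $T^{-1}\zz$, and this can be done by turning on at most $2J$ unused switches of level $J$ and at most one of each lower level. The same argument proves the last assertion.

Let $\Sigma$ be the sum of a uniformly random position of the bank, and suppose $|H|\leq1$. Then
\[
f_H(y)=\mathbb E[H\,1_{\Sigma=y}]=\frac1{2\pi}\int_{-\pi}^{\pi}\mathbb E[He^{i\theta\Sigma}]\,e^{-i\theta y}\,d\theta .
\]
If $|\theta|\geq\pi/2T$, then $\pi/2\leq2^j|\theta|\leq\pi$ for some level $j$. The switches of that level on which $H$ does not depend bound the integrand by $2^{-(J^2-d-1)/2}\leq T^{-2}$. On the rest of the range, $|e^{i\theta}-1|=O(1/T)$. Hence $f_H(y+1)-f_H(y)=O(T^{-2})$. Since $f_1(\sigma)\geq1/(2J^2T)$, the means $f_H(\sigma\pm1)/f_1(\sigma\pm1)$ are defined, and they differ by $O(J^2/T)$.
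\end{proof}

Consider vectors $u=(u_b)$, where $u_b$ is a real measure of total mass zero on $\Omega_b^0$. Call $u$ \emph{neutral} if $\sum\tau_bu_b(\varphi_b)=0$. A move defines a neutral vector, by taking in each block its final point minus its initial point. Suppose that $H=\sum_{|I|\leq k}H^I$, where $H^I$ depends only on the blocks in $I$, and put
\[
\beta_H(u_1,\dots,u_k)=\sum_{b_1,\dots,b_k\text{ distinct}}(u_{1,b_1}\otimes\dots\otimes u_{k,b_k})\big(H^{\{b_1,\dots,b_k\}}\big).
\]
On a $k$-cube, $\beta_H$ is the alternating sum of $H$ over the vertices, whatever the state of the other blocks.

\begin{lem}\label{neutral}
If $|\beta_H|\leq\eta$ on all $k$-cubes, then $\beta_H(u_1,\dots,u_k)\ll\eta$ for all bounded neutral vectors with disjoint supports of at most two blocks each.
\end{lem}

\begin{proof}
Reserve for each $u_i$ its own switches, away from all the supports: two on each level below $J$, and a large constant number on level $J$. Modulo moves of kind (iii), the vector $u_i$ is a combination of the vectors that turn on these switches. Modulo moves of kinds (i) and (ii), such a vector of level $j$ is $2^{j-J}$ times a fixed one of level $J$. Thus $u_i$ is congruent to a multiple of that one, and the multiple is zero by neutrality. So $u_i$ is a combination of moves with total coefficient $\ll1$. Now expand $\beta_H$ multilinearly.
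\end{proof}

\subsection{First order deformations}

A real deformation $G\in V^{N+1}$ of $F$ consists of $G_0$ and of a tuple $G_b$ for each block. Put
\[
H_G=G_0-\sum_b\tau_b\lambda_b\cdot G_b.
\]
Let $e_0,\dots,e_N$ be the standard basis vectors. The space $\cT$ of \emph{trivial} deformations, tangent to the orbit of $\GL_{N+1}\times\GL_{N+1}$, is spanned by the $F_je_i$ and the $x_j\partial_iF$ for $0\leq i,j\leq N$. On these generators $H_G$ vanishes, with the exceptions
\begin{equation}\label{trivial}
H_{F_0e_0}=F_0,\qquad H_{F_0e_i}=-\tau_b\lambda_iF_0\quad(i\in b),\qquad H_{x_j\partial_0F}=d\,x_jF_0 .
\end{equation}
In particular, each $p\in L_0$ defines a linear form $\ell_p(G)=H_G(p)$ on $V^{N+1}/\cT$.

\begin{prop}\label{linear}
\begin{enumerate}
\item If $H_G=0$ on $L_0$, then $G\in\cT$.
\item If $\eta\geq0$, and $H_G\geq-\eta$ on $L_1$ and $H_G\leq\eta$ on $L_{-1}$, then
\[
\mathrm{dist}(G,\cT)\ll\eta+\|G\|/T.
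\]
\item There is no partition of $L_0$ into two nonempty sets whose forms $\ell_p$ span complementary subspaces.
\end{enumerate}
\end{prop}

We need a lemma. Modulo the $F_je_i$ with $j\geq1$, we may take $G$ to be reduced. The \emph{scope} of a standard product in $G_0$ is the set of blocks that it involves. For a standard product in $G_b$, the scope is that set together with $b$. Let $G^I$ be the part of $G$ with scope $I$, so that $H^I=H_{G^I}$ lies in $\bigotimes_{b\in I}\cQ_b$. The \emph{order} of $G$ is the largest size of a scope that occurs; it is at most $d+1$.

\begin{lem}\label{top}
Let $G$ be reduced of order at most $k$, where $k\geq1$, and let $\eta$ be the maximum of $|\beta_{H_G}|$ on $k$-cubes. Then $G$ is the sum of a trivial deformation with coefficients $\ll\|G\|$, a reduced deformation of order less than $k$, and a deformation of norm $\ll\eta$.
\end{lem}

\begin{proof}
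Let $|I|=k$. Lemma \ref{neutral}, applied to vectors supported on single blocks, shows that the image of $H^I$ in $\bigotimes_{b\in I}\cQ_b/\langle1,\varphi_b\rangle$ is $\ll\eta$. Up to the bounded scalings $\tau_b$, the map from $G^I$ to this image is one of finitely many linear maps. So, after discarding an error $\ll\eta$, we may assume that the image is zero for every $I$.

Suppose $k\geq2$. For $b\in I$ write $G_b^I=\sum g_{b,m}(x_b)\,m$, and project the factor $b$ modulo $\cA_d$. Only the terms $(\lambda_b\cdot g_{b,m})\,m$ survive. The products $m$ are independent in the remaining factors, except that $m=\varphi_{b'}$ vanishes there when $I=\{b,b'\}$. With this exception, $\lambda_b\cdot g_{b,m}\in\cA_d$. By rigidity and Lemma \ref{low}, $g_{b,m}$ is then zero if $\deg m\geq2$, and is a combination of the $\partial_iP_b$ if $\deg m=1$. Moreover the $G_b^I$ determine $G_0^I$, since the standard products in $G_0^I$ have independent images.

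If $k\geq3$, it follows that $G^I=0$.

If $k=2$, we first subtract deformations $x_j\partial_iF$ with $i,j\geq1$. The part of $G$ of scope $\{b,b'\}$ then agrees with that of $D_{bb'}+D_{b'b}$, where $D_{bb'}$ is a combination of the $x_j\partial_0F$ and $F_0e_i$ with $i,j\in b$. By (\ref{trivial}) we have $H_{D_{bb'}}=\rho_{bb'}F_0$, where $\rho_{bb'}$ is the corresponding combination of the $x_j$ and $\lambda_i$ of the block $b$. Take $u_1$ neutral and supported on $b$, and take $u_2$ neutral and supported on $\{b',b''\}$ with $\tau_{b'}u_{2,b'}(\varphi_{b'})=1$. Lemma \ref{neutral} gives $u_1(\rho_{bb'}-\rho_{bb''})\ll\eta$. By (\ref{indep}), $D_{bb'}$ is independent of $b'$ up to an error $\ll\eta$. We subtract one such $D_{bb'}$ for each $b$.

If $k=1$, then by rigidity we may subtract affine vector fields of the separate blocks so that every $G_b$ vanishes. Then $G_0=\sum a_b\tau_b\varphi_b$ up to a constant. Neutral vectors on two blocks give $a_b-a_{b'}\ll\eta$, and we subtract a multiple of $F_0e_0$.
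\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
For part (1): every cube can be completed to lie in $L_0$, and trivial deformations do not change $H_G$ there. So Lemma \ref{top} applies repeatedly with $\eta=0$, until $G$ has order $0$. Then $H_G=G_0$ is a constant, and hence zero.

For part (2): we may assume $\eta\leq\|G\|$. Put $\eta'=\eta+\|G\|/T$. By Lemma \ref{bank}, the two inequalities give
\begin{equation}\label{means}
\langle H_G\rangle_{w,1}\ll\eta'\quad\text{for every vertex $w$ of every cube.}
\end{equation}
If $G$ has order $k\geq1$, then $\beta_{H_G}$ on a $k$-cube is an alternating sum of these means. So Lemma \ref{top} lowers the order, at the cost of an error $\ll\eta'$ and of a trivial deformation. By (\ref{trivial}), the latter changes $H_G$ on $L_1$ by $\ll\|G\|/T$, so (\ref{means}) persists. After at most $d+1$ steps only a constant $G_0$ remains, and it is $\ll\eta'$.

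For part (3): let $\mathcal H$ be the space of the functions $H_G$ on $L_0$, and let $\chi$ be the indicator function of one part of such a partition. Then $\chi\mathcal H\subset\mathcal H$. As $1\in\mathcal H$, we have $\chi=H_G$ for some reduced $G$, which we take of least order $k$. Here $k\geq1$, since $\chi$ is not constant. By Lemma \ref{top}, $\beta_{H_G}$ is nonzero on some $k$-cube.

Choose blocks $b_0,\dots,b_d$ outside this cube. Let $\psi\in\mathcal H$ be the product of a multiplier of $b_0$ and a variable from each of $b_1,\dots,b_d$. Enlarge the cube by $d+1$ moves of kind (iii), each changing one factor of $\psi$, and complete it to lie in $L_0$. In the coordinates $t_i\in\{0,1\}$ of this cube, $\chi$ is a multilinear polynomial of degree $k$ containing $t_1\cdots t_k$, and $\psi$ is a product of nonconstant affine functions of the other $t_i$. So $\chi\psi$ has degree $k+d+1$. But every member of $\mathcal H$ has degree at most $d+1$.
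\end{proof}

\subsection{Nearby maps}\label{nearby}

Let $\eps=N^{-K}$, with $K$ a sufficiently large constant, and let $G$ now be a complex deformation with $\|G\|\leq\eps$. At each $p\in\prod\Omega_b$ the Jacobian matrix of $F_1,\dots,F_N$ is block diagonal with bounded inverse. So the forms $F_i+G_i$ with $i\geq1$ have a simple zero at distance $\ll\|G\|$ from $p$, and by B\'ezout's theorem these $d^N$ points are all of their zeros. Let $z_p(G)$ be the value of $F_0+G_0$ at this zero. It is holomorphic, it is real for real $G$, and
\begin{equation}\label{taylor}
z_p(G)-F_0(p)-H_G(p)\ll\|G\|^2 .
\end{equation}
The resultant of $F+G$ vanishes exactly when some $z_p(G)$ does.

\begin{lem}\label{inject}
Suppose that $h\circ F^\delta\circ\gamma=F^{\delta'}+G$, where $h,\gamma\in\GL_{N+1}(\cc)$ and $\|G\|\leq\eps$. Then $\delta=\delta'$ and, after moving a scalar from $\gamma$ to $h$, both $\gamma-1$ and $h-1$ are $\ll\|G\|$.
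\end{lem}

\begin{proof}
In this proof `small' and `near' refer to errors $\ll\|G\|$. Let $W_b=\langle P_b\rangle$. A nonzero member of $W_b\circ\gamma$ has rank at most $r+2$, and after scaling it equals $\sum a_i(F_i^{\delta'}+G_i)$ with $\max|a_i|=1$. Its restriction to $x_0=0$ is near
\begin{equation}\label{restrict}
\sum_c(a_0\tau_c\bar\varphi_c+a_c\cdot\bar P_c).
\end{equation}
The matrix of first partials of (\ref{restrict}) is block diagonal. By (a) and compactness, its $c$-th block has more than $(r+3)/2$ singular values bounded below by a constant times $\|(a_0,a_c)\|$. So $(a_0,a_c)$ is small for all but one block $c$. By connectedness this block $c=c(b)$ is the same for all members. Thus $W_b\circ\gamma$ is near $W_c$, or near a hyperplane of $W_c$.

By (a) again, a unit constant vector field that annihilates $W_b\circ\gamma$ has small components along $x_0$ and $x_c$. Hence $b$ and $c$ have the same size, and the space of linear forms $\langle x_0,x_b\rangle\circ\gamma$ is near $\langle x_0,x_c\rangle$. Setting the other variables to zero, we obtain an isomorphism $\langle x_0,x_b\rangle\to\langle x_0,x_c\rangle$ that carries $W_b$ near $W_c$. These are two copies of one fixed stable point (Lemma \ref{HM}), whose orbit map is a proper immersion into the semistable locus. So, up to a scalar, the isomorphism is near an element $\pi_b$ of the finite stabilizer.

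For $p\in L_0$, the point $\gamma^{-1}p$ is a base point of $F^{\delta'}+G$, so it is near some $p'\in\prod\Omega_c$. Since $\pi_b$ permutes the zeros of the block, $p_b=\pi_bp'_{c(b)}$. If $c(b)=c(b')$ with $b\neq b'$, then $p_b$ would determine $p_{b'}$ on $L_0$, contrary to Lemma \ref{bank}. So $c$ is a permutation. The line spanned by $x_0\circ\gamma$ is now near $\langle x_0,x_c\rangle$ for every $c$, and hence near $\langle x_0\rangle$. It follows that $\pi_b$ is affine, and so $\pi_b=1$ by (c). After scaling, $\gamma$ is therefore near the permutation $c$ of the blocks.

Finally, $F_0^\delta\circ\gamma$ lies in the span of $F^{\delta'}+G$. Comparing coefficients, there is a number $a$ such that all $\tau_b-a\tau_{c(b)}$ and $\kappa_\delta-a\kappa_{\delta'}$ are small. Summing over $b$ shows that $a$ is near $1$. The weights are separated by $N^{-2}$, so $c$ is the identity, and $\delta=\delta'$. Thus $\gamma$ is near $1$, and then so is $h$.
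\end{proof}

\begin{lem}\label{stable}
For $\|G\|\leq\eps$ the span of $F+G$ is semistable. The span of $F$ is stable and has trivial stabilizer in $\PGL_{N+1}$.
\end{lem}

\begin{proof}
By (\ref{restrict}), every nonzero combination of the $F_i+G_i$ has rank greater than $2$. So Lemma \ref{HM} gives semistability. The stabilizer of $\langle F\rangle$ is trivial by Lemma \ref{inject} with $G=0$.

Suppose that $W'\subset\langle F\rangle$ has dimension $s\leq N$ and can be written in $s$ linear forms. At a point $p\in L_0$, Euler's identity shows that the gradients of $W'$ span fewer than $s$ dimensions. So $W'$ contains a nonzero form singular at $p$, which must be a multiple of $F_0-\sum\tau_b\lambda_b(p)\cdot P_b$. A linear form on $\langle F\rangle$ vanishing on $W'$ thus gives a nonzero tuple of constants $G$ with $H_G=0$ on $L_0$. Lemma \ref{neutral} with $k=1$ gives $\lambda_b\cdot G_b\in\langle1,\varphi_b\rangle$. By (\ref{indep}) every $G_b$ vanishes, and then so does $G_0$. This contradiction proves stability.
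\end{proof}

\section{Log General Type}\label{kodaira}

In this section we cut out the bounded chambers and prove the results announced in the introduction.

\subsection{The main theorem}

\begin{thm}\label{main}
For every $d\geq2$ there is an $N_0(d)$ such that $Y_d^N$ is of log general type for all $N\geq N_0(d)$. In fact, the rational map defined by its logarithmic forms is generically finite onto its image.
\end{thm}

\begin{proof}
Fix $\delta$ for the moment. Let $\cS_\rr$ be the orthogonal complement of $\cT$ among real deformations, and let $\cS$ be its complexification. By Lemma \ref{stable}, the rule $G\mapsto\langle F+G\rangle$ defines a holomorphic map $\pi$ from the ball of radius $\eps$ in $\cS$ to $X$, and $\pi$ is a local isomorphism at $0$. The point $x^\delta=\pi(0)$ is an arrangement point. The branches of $D$ there are the hypersurfaces $z_p=0$ with $F_0(p)=0$.

We first show that $\pi(G)$ is never $x^{1-\delta}$, and equals $x^\delta$ only for $G=0$. Both points are stable, so their fibers are single orbits. The first assertion is now Lemma \ref{inject}. If $\pi(G)=x^\delta$, the same lemma shows that $F+G$ is obtained from $F$ by a group element within $\ll\|G\|$ of the identity. Then the distance from $G$ to $\cT\otimes\cc$ is $\ll\|G\|^2$. This distance is $\|G\|$, so $G=0$.

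By Proposition \ref{linear}(1), the forms $\ell_p$ span the dual of $\cS$. Let $\cB=\{p_1,\dots,p_n\}\subset L_0$ index a basis. Let $\Delta_\cB$ be the set of $G\in\cS_\rr$ with $\|G\|<\eps$ and $\Res(F+G)\neq0$ such that
\[
z_p(G)>0\quad\text{for }p\in L_1\cup\cB,\qquad z_p(G)<0\quad\text{for }p\in L_{-1}.
\]
By (\ref{taylor}) and Proposition \ref{linear}(2), any such $G$ satisfies $\|G\|\ll T^{-1}+\|G\|^2$, and hence $\|G\|\ll T^{-1}$. So $\Delta_\cB$ stays away from the sphere of radius $\eps$, and the resultant vanishes on its whole frontier. It is therefore an oriented real $n$-manifold mapping properly to $Y$. Its Borel--Moore class restricts to $Y_{sm}$ and gives, by Poincar\'e duality, a class $\xi_\cB\in H^n(Y_{sm},\cc)$.

By the second paragraph, $\xi_\cB$ vanishes near $x^{1-\delta}$. Near $x^\delta$ it is dual to the positive orthant in the coordinates $z_{p_1},\dots,z_{p_n}$, so it is a nonzero multiple of the class of $\bigwedge_idz_{p_i}/z_{p_i}$. Proposition \ref{hodge} now gives a logarithmic form $\omega^\delta_\cB$ on $Y$ whose residue along $E_{x^{1-\delta}}$ is zero, and whose residue along $E_{x^\delta}$ is
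\[
d\log(\ell_{p_2}/\ell_{p_1})\wedge\dots\wedge d\log(\ell_{p_n}/\ell_{p_1}).
\]

Let $\mathcal K\subset\cc(Y)$ be the field generated by the ratios of logarithmic forms, and let $E=E_{x^0}$. By Proposition \ref{linear}(3), the matroid of the $\ell_p$ is connected. So any two distinct points $p,p'\in L_0$ lie in a common circuit, and there are two bases that differ by exchanging $p$ for $p'$. The ratio of the corresponding forms $\omega^0_\cB$ restricts on $E$ to a nonzero multiple of $\ell_p/\ell_{p'}$. Hence the valuation $\mathrm{ord}_E$, restricted to $\mathcal K$, has residue field $\cc(E)$, of transcendence degree $n-1$. It is nontrivial on $\mathcal K$, because a ratio $\omega^1_{\cB'}/\omega^0_\cB$ is a nonzero function that vanishes along $E$. So $\mathcal K$ has transcendence degree $n$.
\end{proof}

\subsection{Good reduction}

Let $N\geq N_0(d)$, and fix an ample line bundle $A$ on $X$.

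\begin{cor}\label{geom}
There are a constant $m$ and a countable union $\Xi$ of proper subvarieties of $M_d^N$ with the following property. Let $C$ be a smooth projective complex curve of genus $g$, let $S\subset C$ be finite, and let $C-S\to M_d^N$ be a morphism whose image is not contained in $\Xi$. Then the induced map $f:C\to X$ satisfies
\[
\deg f^*A\leq m\cdot\max(0,\,2g-2+|S|).
\]
In particular, a family over $\mathbb A^1$ or $\mathbb G_m$ that contains a very general endomorphism is constant in $Y_d^N$.
\end{cor}

\begin{proof}
The triples $(C,S,f)$ with $f(C-S)\subset Y$ form countably many irreducible families, on each of which $g$, $|S|$ and $\deg f^*A$ are constant. Let $\Xi$ be the preimage of the subvarieties swept out by those families that do not dominate $Y$. A nonconstant $f$ as in the statement then belongs to a dominant family, which we cut down to be generically finite over $Y$.

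We may assume that $\overline Y$ maps to $X$. By Theorem \ref{main}, some $m(K_{\overline Y}+\partial)-A$ has a nonzero section. Pull it back to the family, as a twisted logarithmic pluricanonical form, and restrict it to a general fiber. This gives a nonzero section of $m(K_C+S)-f^*A$.
\end{proof}

The Lang--Vojta conjecture asserts that, on any model of a smooth variety of log general type over a number field, the $S$-integral points are not Zariski dense (see \cite{JL} \S6). An endomorphism over $K$ has \emph{good reduction outside $S$} if some conjugate of it extends to an endomorphism of $\pp^N$ over the ring of $S$-integers.

\begin{cor}\label{arith}
Assume the Lang--Vojta conjecture. For every number field $K$ and finite set of places $S$, the endomorphisms of $\pp^N_K$ of degree $d$ with good reduction outside $S$ lie in a proper subvariety of $M_d^N$.
\end{cor}

\begin{proof}
We may take $\widetilde Y\to Y$ to be defined over $\qq$. After enlarging $S$, the maps in question give $S$-integral points of a model of $Y$. Those in $Y_{sm}$ lift to $S$-integral points of a model of $\widetilde Y$, by properness. By Theorem \ref{main} and the conjecture they are not dense, and $M_d^N$ dominates $Y$.
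\end{proof}

\end{document}
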